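# A short proof of local classical solvability for general master equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mou, Zhang and Zhou study the decoupling field $U$ of a coupled McKean–Vlasov forward–backward system with common noise and possibly degenerate volatility. Their main result represents $\partial_\mu U$ by linear equations, and states that $U$ is as smooth as the coefficients and solves the master equation. We give a short proof from one stability estimate and one linear equation that is closed under differentiation. The global bounds in their regularity statement can fail for unbounded coefficients. We give counterexamples and prove the corrected statement at every order.

## 1. Results

### 1.1 Setting

Let $\Omega=\Omega^0\times\Omega^1$. The first factor carries a Brownian motion $B^0$. The second carries a Brownian motion $B^1$ and an independent atomless $\sigma$-field $\mathcal F_0$. Put $B=(B^0,B^1)$ and $\mathcal F_s=\mathcal F_0\vee\mathcal F^B_s$. The expectation $E^1$ integrates out $\omega^1$. A tilde replaces $\omega^1$ by a fresh independent copy, which $\tilde E$ integrates out. Processes depending on parameters are taken jointly measurable. We write $\|\mu\|_q^q=\int|v|^q\mu(dv)$.

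For adapted *data* $h=(h^0,h^b,h^\sigma,h^f,h^g)$, let $Sh=(X,Y,Z)$ be the adapted triple with
$$X_s=h^0+\int_0^s h^b\,d\tau+\int_0^s h^\sigma dB,\qquad Y_s=h^g+\int_s^T h^f d\tau-\int_s^T Z\,dB .$$
Write $X[u]$ for the first component of a triple $u$, and $|\cdot|_q$ for the $L^q(0,T)$ norm of a path. Set
$$|u|=|X|_\infty+|Y|_\infty+|Z|_2,\qquad |h|=|h^0|+|h^b|_1+|h^\sigma|_2+|h^f|_1+|h^g| ,$$
and let $\|u\|_p$, $\|h\|_p$ be the $L^p(\Omega)$ norms of these variables. Throughout, $2\le p<\infty$. Martingale representation and the Doob and Burkholder–Davis–Gundy inequalities give $\|Sh\|_p\le C_p\|h\|_p$.

Put $\iota x=(x,0,0,0,0)$. For coefficients $\Phi=(b,\sigma,f,g)$, a triple $\Pi=(X,Y,Z)$ and a flow of measures $m$, put
$$\Phi(\Pi,m)=\big(0,\ b(s,\Pi_s,m_s),\ \sigma(s,X_s,Y_s,m_s),\ f(s,\Pi_s,m_s),\ g(X_T,m_T)\big).$$
Derivatives of $\Phi$ are read in the same way. We write $\pi=(x,y,z)$ and $\sigma=(\sigma^0,\sigma^1)$.

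Given two sets of coefficients $\Phi_1,\Phi_2$, possibly of different dimensions, and $\xi\in L^2(\mathcal F_0)$ with law $\mu$, the system of [MZZ] is
$$\Pi^\xi=S[\iota\xi+\Phi_1(\Pi^\xi,m)],\quad m_s=\mathcal L(X^\xi_s\mid\mathcal F^{B^0}_s),\quad \Pi^{\ell,x}=S[\iota x+\Phi_\ell(\Pi^{\ell,x},m)],\quad \ell=1,2. \tag{1}$$
Let $U_\ell(t,x,\mu)=Y^{\ell,x}_t$ for the system started at time $t$.

**Assumption (A).** The coefficients are deterministic and Borel, and $b_\ell,\sigma_\ell,f_\ell$ at $(\pi,\mu)=(0,\delta_0)$ belong to $L^2(0,T)$. The derivative $\partial_\pi\Phi_\ell$ and the Lions derivative $\partial_\mu\Phi_\ell(\cdot,v)$ exist, are continuous in $(\pi,\mu,v)$, and have entries bounded by $L$. Those of $g_\ell$ are bounded by $L_g\le L$.

For a point $v$ and a direction $e$, consider the linear systems
$$\begin{aligned}
J&=S[\iota e+\partial_\pi\Phi_1(\Pi^{1,v},m)J],\\
R_1&=S[\partial_\pi\Phi_1(\Pi^\xi,m)R_1+N_1(\Pi^\xi)],\\
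R_2&=S[\partial_\pi\Phi_2(\Pi^{2,x},m)R_2+N_2(\Pi^{2,x})],
\end{aligned}\tag{2}$$
where
$$N_\ell(\Pi)=\tilde E\big[\partial_\mu\Phi_\ell(\Pi,m,\tilde X^{1,v})\tilde X[J]+\partial_\mu\Phi_\ell(\Pi,m,\tilde X^\xi)\tilde X[R_1]\big].$$
These are (3.6)–(3.8) of [MZZ]. The following is their Theorem 3.2.

**Theorem A.** *Assume (A). There is $\varepsilon_0>0$, depending only on $L$ and the dimensions, such that for $T\le\varepsilon_0$ the systems (1) and (2) have unique square integrable solutions, and*
$$\|J\|_p+\|R_1\|_p+\|R_2\|_p\le C_p|e|\quad\text{for every }p.$$
*The derivative $\partial_\mu U_2$ exists, is continuous and is bounded by $L_g+1$. Moreover, $\partial_\mu U_2(0,x,\mu,v)e$ is the $Y$-component of $R_2$ at time $0$.*

To state the master equation, write $\bar\psi(t,x,\mu)=\psi(t,x,U_\ell,V_\ell,\mu)$ for $\psi=b_\ell,\sigma_\ell,f_\ell$, where
$$V_\ell=\partial_xU_\ell\,\bar\sigma_\ell+\int\partial_\mu U_\ell(v)\,(\bar\sigma_1^0(v),0)\,\mu(dv).$$
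This is not circular, because $\sigma_\ell$ does not depend on $z$. Put
$$\begin{aligned}
\mathcal G_\ell\phi={}&\partial_x\phi\,\bar b_\ell+\tfrac12\partial_{xx}\phi:\bar\sigma_\ell\bar\sigma_\ell^\top+\tfrac12\iint\partial_{\mu\mu}\phi(v,w):\bar\sigma^0_1(v)\bar\sigma^0_1(w)^\top\mu(dv)\mu(dw)\\
&+\int\Big[\partial_\mu\phi(v)\bar b_1(v)+\tfrac12\partial_v\partial_\mu\phi(v):\bar\sigma_1\bar\sigma_1^\top(v)+\partial_x\partial_\mu\phi(v):\bar\sigma_\ell^0\bar\sigma_1^0(v)^\top\Big]\mu(dv).
\end{aligned}$$
The master equation is
$$\partial_tU_\ell+\mathcal G_\ell U_\ell+\bar f_\ell=0,\qquad U_\ell(T,\cdot)=g_\ell. \tag{3}$$

A *spatial* derivative is one in any variable other than $t$. In the *parabolic* order, $\partial_t$ counts twice. As in [MZZ], $\mathcal C^k_b$ consists of the continuous functions whose derivatives of parabolic orders $1,\dots,k$ are bounded and *locally uniformly continuous*. The latter means uniformly $W_2$-continuous on each set $\mathcal D_R$ where $\|\mu\|_2$ and the Euclidean variables are bounded by $R$. The function itself may be unbounded.

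**Theorem B.** *Assume (A), $T\le\varepsilon_0$, and $\Phi_1,\Phi_2\in\mathcal C^k_b$ with $k\ge2$.*

**(a)** *The first and second spatial derivatives of $U_\ell$ exist and are bounded and locally uniformly continuous. The derivative $\partial_tU_\ell$ exists and is continuous, and (3) holds for all $t$, $x$ and $\mu\in\mathcal P_2$.*

**(b)** *On $\mathcal P_\infty=\bigcap_q\mathcal P_q$, all derivatives of $U_\ell$ of parabolic order at most $k$ exist, are continuous and have polynomial growth, in the sense of §6.5.*

**(c)** *If $\sigma_1,\sigma_2$ are bounded, all spatial derivatives of orders $1,\dots,k$ exist on $\mathcal P_2$ and are bounded and locally uniformly continuous. It suffices to bound those columns of $\sigma_1,\sigma_2$ for which the matching column of $z$ enters some $b_\ell$ or $f_\ell$.*

**(d)** *If all $b_\ell,\sigma_\ell,f_\ell$ are bounded, then $U_\ell\in\mathcal C^k_b$.*

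Theorem 4.1 of [MZZ] asserts (3) and $U_\ell\in\mathcal C^k_b$ without any boundedness assumption. **The second assertion is false as printed.** Section 7 shows that none of $b,\sigma,f$ can be dropped from the hypothesis of (d), that (c) needs a hypothesis on $\sigma$, and that $\mathcal P_\infty$ cannot be replaced by $\mathcal P_2$ in (b). Parts (a) and (b) have exactly the hypotheses of [MZZ]. As there, $\varepsilon_0$ does not depend on $k$ or on higher derivatives.

### 1.2 Previous work and what is new

Second order regularity was proved by Buckdahn, Li, Peng and Rainer [BLPR] for forward equations, and by Chassagneux, Crisan and Delarue [CCD] for coupled systems without common noise. Mean field games with common noise are treated in [CD, CDLL, CCP], and Lipschitz solutions in [BLL]. Pointwise representations for standard games appear in [MZ, GMMZ]. To my knowledge, [MZZ] is the only treatment in the present generality.

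The proof in [MZZ] has three main parts:

- a regularity theory for random decoupling fields, with explicit moduli of continuity and a three-stage approximation to identify $Z$;
- a computation for discrete measures, followed by a structure theorem for Gâteaux derivatives and a density argument;
- a bootstrap through McKean–Vlasov systems of growing dimension with non-Lipschitz coefficients, in which orders above two are only sketched.

None of these is needed here. The simplifications are as follows.

1. Stacking turns the two systems into one. The tagged particle is a label of measure zero, so one argument treats $x$ and $\mu$ together.
2. Continuity and differentiability of solutions are proved by inserting a candidate in the equation and estimating its residual (Lemma 2).
3. Derivatives of all orders solve linear equations with the same coefficients. Only the source changes (Lemma 4).
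4. Local uniform continuity follows from compactness.

Several ingredients are borrowed. Integrating pointwise linear equations to obtain a Lions derivative goes back to [BLPR, CCD]. Subdividing time to get all moments follows [MWZZ, MZZ], and freezing time in Itô's formula follows [MZZ]. The residual argument is the usual proof of the implicit function theorem. Beyond basic probability and stochastic calculus, the only result we quote is Itô's formula for conditional laws.

## 2. One estimate

Let $(I,\nu)$ be a probability space of *labels*. A *family* $u=(u^i)_{i\in I}$ is measurable in $i$ and defined at every label, including null ones. Put
$$\langle\zeta\rangle=\Big(\int E^1|\zeta^j|^2\nu(dj)\Big)^{1/2},\qquad \|u\|_{p,i}=\|u^i\|_p+\Big(\int\|u^j\|_p^2\,\nu(dj)\Big)^{1/2}.$$
The Minkowski and Jensen inequalities give $\|\langle\zeta\rangle\|_p\le\|\zeta\|_{p,i}$.

A *$K$-driver* is a map $F$ from families of triples to families of data with two properties. First, $F^0$ does not depend on $u$. Second, if $\Delta$ denotes the difference for two inputs, then at label $i$ and time $s$
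$$|\Delta F^b|+|\Delta F^f|\le K\big(|\Delta X^i_s|+|\Delta Y^i_s|+|\Delta Z^i_s|+\langle\Delta X_s\rangle\big).$$
The same bound holds for $\Delta F^\sigma$ without the $Z$ term, and for $\Delta F^g$ at $s=T$ without the $Y$ and $Z$ terms.

**Lemma 1.** *There is $\varepsilon_0(K)>0$ with the following property. If $T\le\varepsilon_0$ and $\|F(0)\|_{2,i}<\infty$ for all $i$, then $u=SF(u)$ has a unique solution with all $\|u\|_{2,i}$ finite. For every $p$ and $i$,*
$$\|u\|_{p,i}\le C_p\|F(0)\|_{p,i},$$
*where $C_p$ depends only on $p$, $K$ and the dimensions.*

*Proof.* Let $\Gamma=SF$ and $T\le1$. By the bound on $S$ and Cauchy–Schwarz in time,
$$\|\Delta X[\Gamma u]\|_{p,i}\le C_p\sqrt T\,\|\Delta u\|_{p,i},\qquad \|\Delta\Gamma u\|_{p,i}\le C_p\big(\|\Delta X[u]\|_{p,i}+\sqrt T\,\|\Delta u\|_{p,i}\big).$$
Hence $\Gamma^2$ halves every seminorm $\|\cdot\|_{p,i}$ if $T\le\delta_p(K)$, for some $\delta_p(K)\le\delta_2(K)$. Picard iteration proves the lemma for the exponent $p$ on any interval of that length. Take $\varepsilon_0=\delta_2(K)$. It remains to obtain the $L^p$ bound for all $T\le\varepsilon_0$.

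Since $E^1$ commutes with $E[\,\cdot\,|\mathcal F_\tau]$, the argument for $p=2$ also applies on $[\tau,T]$ conditionally on $\mathcal F_\tau$. It gives
$$|Y^i_\tau|\le K'\big(|X^i_\tau|+\langle X_\tau\rangle+H^i\big),\qquad (H^i)^2=E\big[\,|F(0)^i|^2+\langle|F(0)|\rangle^2\,\big|\,\mathcal F_\tau\big],$$
with $K'=K'(K)\ge K$. By Jensen, $\|H\|_{p,i}\le C\|F(0)\|_{p,i}$. We can therefore write
$$Y^i_\tau=\vartheta^i\big(|X^i_\tau|+\langle X_\tau\rangle+H^i\big)$$
with $\vartheta^i$ being $\mathcal F_\tau$-measurable and bounded by $K'$. Read this identity as a terminal condition. On $[\tau',\tau]$, the family $u$ then solves an equation with a $K'$-driver and initial value $X_{\tau'}$.

If $\tau-\tau'\le\delta_p(K')$, the first paragraph and uniqueness in $L^2$ bound $\|u\|_{p,i}$ on this interval by $C_p(\|X_{\tau'}\|_{p,i}+\|F(0)\|_{p,i})$. Apply this from left to right on finitely many intervals covering $[0,T]$. ∎

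From now on $T\le\varepsilon_0(K)$, where $K$ is a sufficiently large dimensional multiple of $L$.

**Lemma 2.** *Let $u_\epsilon=SF_\epsilon(u_\epsilon)$, where the $F_\epsilon$ are $K$-drivers.*

(a) *We have $\|u_\epsilon-u_0\|_{p,i}\le C_p\|F_\epsilon(u_0)-F_0(u_0)\|_{p,i}$.*

(b) *Suppose that $G=\frac d{d\epsilon}\big|_0F_\epsilon(u_0+\epsilon\dot u)$ exists in $\|\cdot\|_{p,i}$ and that $\dot u=SG$. Then $\frac d{d\epsilon}\big|_0u_\epsilon=\dot u$ in $\|\cdot\|_{p,i}$.*

*Proof.* For any data $h$, the difference $u_\epsilon-Sh$ solves the equation with the $K$-driver $w\mapsto F_\epsilon(Sh+w)-h$. By Lemma 1,
$$\|u_\epsilon-Sh\|_{p,i}\le C_p\|F_\epsilon(Sh)-h\|_{p,i}.$$
Take $h=F_0(u_0)$ for (a) and $h=F_0(u_0)+\epsilon G$ for (b). ∎

## 3. One linear equation

### 3.1 Fields

Let $\mathbb H$ and $\mathbb D$ be the spaces of triples and of data with $\|\cdot\|_p$ finite for all $p$. Let $\mathbb L$ be the space of processes with $|\zeta|_2\in L^p$ for all $p$. These processes may depend on several copies of $\omega^1$, and terminal values are regarded as processes constant in time. Boundedness and convergence in these spaces are meant for every $p$.

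A *configuration* is a square integrable Borel map $\mathbf x=(x_i)_{i\in[0,1]}$ into $\mathbb R^d$. Its law under Lebesgue measure is $[\mathbf x]$. The label $0$ is null, so every pair $(x,\mu)$ has the form $(x_0,[\mathbf x])$.

A *field* is a function $F(t,x,\mu)$, with $x$ in some Euclidean space and values in $\mathbb R^n$, $\mathbb H$, $\mathbb D$ or $\mathbb L$. We often omit $(t,\mu)$. Let $C^0$ be the class of bounded continuous fields. A field is *differentiable* if there are $D_xF,D_\mu F\in C^0$ such that
$$\frac d{d\epsilon}\Big|_0F(t,x+\epsilon e,[\mathbf x+\epsilon\mathbf e])=D_xF(t,x,[\mathbf x])\,e+\int_0^1D_\mu F(t,x,[\mathbf x],x_j)\,e_j\,dj \tag{4}$$
for all $t,x,e$ and all configurations $\mathbf x,\mathbf e$. Write $DF=(D_xF,D_\mu F)$. Define $F\in C^{r+1}$ to mean that $F\in C^0$ and $DF\in C^r$. Thus, unlike $\mathcal C^k_b$, the class $C^r$ involves no time derivatives and consists of bounded fields.

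Integrating (4) along segments has three consequences. A differentiable field is Lipschitz in $(x,W_1)$. If it is real valued, $D_\mu F$ is its Lions derivative, since the remainder is $o(\|\mathbf e\|_{L^2})$ by Cauchy–Schwarz and bounded convergence. Finally, with $\mu^w_\epsilon=(1-\epsilon)\mu+\epsilon\delta_w$,
$$\frac{F(\mu_\epsilon^{w+\epsilon e})-F(\mu_\epsilon^w)}{\epsilon^2}=\int_0^1D_\mu F(\mu_\epsilon^{w+\lambda\epsilon e},w+\lambda\epsilon e)\,e\,d\lambda\ \longrightarrow\ D_\mu F(\mu,w)e. \tag{5}$$
In particular, $D_\mu F$ is unique and inherits adaptedness from $F$.

We use two rules.

- *Products.* Continuous linear and bilinear maps preserve $C^r$, by Leibniz' rule.
- *Integration.* If $F(x,v)\in C^r$, then $G(x)=\int F(x,v)\mu(dv)\in C^r$.

For the second rule, write $G(x)=\int_0^1F(x,x_j)\,dj$. Continuity follows from Skorokhod's representation and dominated convergence. Differentiating under the integral gives
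$$D_xG=\int D_xF\,d\mu,\qquad D_\mu G(x,w)=D_vF(x,w)+\int D_\mu F(x,v,w)\,\mu(dv),$$
and we conclude by induction on $r$.

### 3.2 The equation

Let $a(x)$ and $c(x,v)$ be $\mathbb L$-valued fields with entries bounded by $L$, shaped like $\partial_\pi\Phi$ and $\partial_\mu\Phi$. Here $a$ is an adapted function of $\omega$, and $c$ of $(\omega,\tilde\omega^1)$. Put $c\star u=\tilde E[c\,\tilde X[u]]$ and
$$(\mathcal Au)(x)=a(x)u(x)+\int c(x,v)\star u(v)\,\mu(dv).$$
The products $au$ and $c\star u$ are continuous bilinear maps $\mathbb L\times\mathbb H\to\mathbb D$. This follows from Cauchy–Schwarz, because $Z$ enters only $h^b$ and $h^f$, which are measured in $L^1(ds)$.

For a source $h(x)\in C^0(\mathbb D)$, Lemma 1 with labels $(\mathbb R^d,\mu)$ gives a unique bounded solution of
$$u=S[\mathcal Au+h]. \tag{6}$$
If $[\mathbf x]=\mu$, then $u^i=u(x_i)$ solves the same equation with labels $[0,1]$, where
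$$(\mathcal Au)^i=a(x_i)u^i+\int_0^1c(x_i,x_j)\star u^j\,dj.$$
We call this the equation *along $\mathbf x$*. Its label space does not depend on $\mu$, so Lemma 2 can compare different measures.

**Lemma 3.** *Let $\alpha(x),\beta(x,w),P(x),Q(x,w)$ be $C^0$ fields with*
$$P=S[aP+\alpha],\qquad Q(\cdot,w)=S\big[\mathcal AQ(\cdot,w)+c(\cdot,w)\star P(w)+\beta(\cdot,w)\big]. \tag{7}$$
*Then $\dot u^i=P(x_i)e_i+\int_0^1Q(x_i,x_j)e_j\,dj$ solves $\dot u=S[\mathcal A\dot u+\dot h]$ along $\mathbf x$, where $\dot h^i=\alpha(x_i)e_i+\int_0^1\beta(x_i,x_j)e_j\,dj$.*

*Proof.* Multiply the first equation at $x_i$ by $e_i$. Integrate the second at $(x_i,x_j)$ against $e_j\,dj$. Add the two and use Fubini's theorem. ∎

**Lemma 4.** *If $a,c\in C^r(\mathbb L)$ and $h\in C^r(\mathbb D)$, then the solution of (6) is in $C^r(\mathbb H)$. The source may depend on further Euclidean variables $y$.*

*Proof.* Let $r=0$. Given a convergent sequence of arguments, choose configurations $\mathbf x^n\to\mathbf x$ representing them, with convergence almost everywhere and at the label $0$. The residual in Lemma 2(a) is
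$$(a_n^i-a^i)u^i+\int_0^1(c_n^{ij}-c^{ij})\star u^j\,dj+h_n^i-h^i.$$
It is bounded in $\mathbb D$, and tends to zero for $i=0$ and for almost every $i$. So $u$ is continuous.

Let $r\ge1$. By induction, $u\in C^{r-1}$. Let $F_\epsilon$ be the driver along $\mathbf x+\epsilon\mathbf e$. For $\dot u$ of the form in Lemma 3, formula (4) gives
$$\frac d{d\epsilon}\Big|_0F_\epsilon(u+\epsilon\dot u)=\mathcal A\dot u+\dot h,$$
where $\dot h$ is as in Lemma 3 with
$$\begin{aligned}
\alpha(x)&=D_xa(x)u(x)+\int D_xc(x,v)\star u(v)\,\mu(dv)+D_xh(x),\\
\beta(x,w)&=D_\mu a(x,w)u(x)+D_vc(x,w)\star u(w)+\int D_\mu c(x,v,w)\star u(v)\,\mu(dv)+D_\mu h(x,w).
\end{aligned}$$
The derivative exists in $\|\cdot\|_{p,i}$, because the difference quotients at label $i$ are $O(1+|e_i|)$.

The two rules give $\alpha,\beta\in C^{r-1}$. By induction, first with $c=0$ and then with the given $c$, the solutions $P,Q$ of (7) lie in $C^{r-1}$. Lemmas 3 and 2(b), read at the label $0$, show that $D_xu=P$ and $D_\mu u=Q$. Varying $y$ as well only adds a source, and gives $D_yu=S[\mathcal AD_yu+D_yh]\in C^{r-1}$. ∎

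## 4. Proof of Theorem A

Lemma 1 with a single label solves the equations in (1) and (2) one after another. It also gives the stated $L^p$ bounds.

**Reduction to one system.** For a measure $\mu$ on the product of the two state spaces, with first marginal $\mu^1$, put
$$\Phi\big((\pi^1,\pi^2),\mu\big)=\big(\Phi_1(\pi^1,\mu^1),\Phi_2(\pi^2,\mu^1)\big).$$
This preserves all our hypotheses. The system with both sets of coefficients equal to $\Phi$ has decoupling field $U=(U_1(t,x^1,\mu^1),U_2(t,x^2,\mu^1))$, and its master equation is the pair (3). We work with this system and drop $\ell$.

**The solution as a field.** Let $\Phi^t$ be $\Phi$ with $b,\sigma,f$ multiplied by $\mathbf 1_{[t,T]}(s)$. Consider, with labels $(\mathbb R^d,\mu)$,
$$\Pi(x)=S[\iota x+\Phi^t(\Pi(x),m)],\qquad m_s=\text{law of }(v,\omega^1)\mapsto X_s(v)\text{ under }\mu\otimes\mathbb P^1. \tag{8}$$
Since $W_2(m_s,m'_s)\le\langle X_s-X'_s\rangle$, Lemma 1 gives a solution with
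$$\|\Pi(t,x,\mu)\|_p\le C_p(1+|x|+\|\mu\|_2). \tag{9}$$
Like its Picard iterates, it depends only on the increments of $B$ after $t$. Substituting $x=\xi$ therefore gives the solution of (1) started at $t$. The process $Y$ is deterministic and constant on $[0,t]$, so $U(t,x,\mu)=Y_0(t,x,\mu)$.

**Continuity.** Compare (8) along $\mathbf x$, started at $t$, with (8) along $\mathbf x'$, started at $t'$. The residual in Lemma 2(a) consists of $\iota(x_i'-x_i)$ and of $b,\sigma,f$ restricted to the interval between $t$ and $t'$. Choosing an optimal coupling and using (9), we get
$$\|\Pi(t,x,\mu)-\Pi(t',x',\mu')\|_p\le C_p\Big(|x-x'|+W_2(\mu,\mu')+\rho(|t-t'|)(1+|x|+\|\mu\|_2)\Big), \tag{10}$$
where $\rho(0+)=0$. Along convergent sequences of arguments it follows that $\sup_sW_2(m^n_s,m_s)\to0$ in probability.

Let $\zeta$ be a finite list of components of $\Pi$ and of its copies, each with its own starting point. Bounded convergence gives:

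> **(P)** If $\phi(s,\cdot,\cdot)$ is continuous for each $s$, and $\phi$ is bounded and Borel, then the process $\phi(\zeta,m)=(\phi(s,\zeta_s,m_s))_s$ belongs to $C^0(\mathbb L)$.

Here and below, read $(X_T,m_T)$ in place of $(\Pi,m)$ for the terminal coefficient. In particular,
$$a(x)=\partial_\pi\Phi^t(\Pi(x),m),\qquad c(x,v)=\partial_\mu\Phi^t(\Pi(x),m,\tilde X(v))$$
belong to $C^0(\mathbb L)$. These are our $a$ and $c$ from now on.

**Differentiability.** Let $P,Q\in C^0(\mathbb H)$ solve (7) with $\alpha=\iota$ and $\beta=0$, and let $\dot u$ be as in Lemma 3. Let $F_\epsilon$ be the driver of (8) along $\mathbf x+\epsilon\mathbf e$. Apply the definition of the Lions derivative on the probability space $[0,1]\times\Omega^1$. For each label and almost every $(s,\omega)$ it gives
$$\frac d{d\epsilon}\Big|_0F_\epsilon(\Pi+\epsilon\dot u)=\iota\mathbf e+\mathcal A\dot u.$$
The Lipschitz bounds dominate the difference quotients, so this also holds in $\|\cdot\|_{p,i}$. By Lemmas 3 and 2(b), $\Pi$ is differentiable and
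$$D_x\Pi=S[aD_x\Pi+\iota],\qquad D_\mu\Pi(\cdot,w)=S\big[\mathcal AD_\mu\Pi(\cdot,w)+c(\cdot,w)\star D_x\Pi(w)\big]. \tag{11}$$
Hence $DU=DY_0$ exists and is bounded and continuous.

**The formula and the bound.** In (11), take the measure $\mu\otimes\delta_0$, the point $w=(v,0)$ and the direction $(e,0)$. The first block of $D_x\Pi(w)$ solves the equation for $J$. The first block of $D_\mu\Pi(\cdot,w)$, evaluated at $\xi$, solves the equation for $R_1$. Its second block, evaluated at $x$, solves the equation for $R_2$. Uniqueness gives the representation.

All drift integrals and forward stochastic integrals in (11) are $O(\sqrt T)$ in $L^2$, with constants depending only on $L$ and the dimensions. So $D_xX_T=\mathrm{Id}+O(\sqrt T)$ and $D_\mu X_T=O(\sqrt T)$. Taking expectations in the backward equation gives
$$D_\mu U(x,w)=E\tilde E\big[\partial_\mu g(X_T(x),m_T,\tilde X_T(w))\big]+O(\sqrt T).$$
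After decreasing $\varepsilon_0$, this is bounded by $L_g+1$. ∎

## 5. The master equation

We use Itô's formula for conditional laws [CD, §4.3] in the following form. Let $\phi(x,\mu)$ have bounded continuous first and second spatial derivatives. Let $X,X'$ be Itô processes with square integrable initial values, whose coefficients $(b,\sigma)$ and $(b',\sigma')$ satisfy $E\int(|b|^2+|b'|^2+|\sigma|^4+|\sigma'|^4)\,ds<\infty$. Put $m_s=\mathcal L(X'_s\mid\mathcal F_s^{B^0})$. Then
$$d\phi(X_s,m_s)=G_s\,ds+\Big(\partial_x\phi\,\sigma_s+\tilde E\big[\partial_\mu\phi(\tilde X'_s)(\tilde\sigma_s'^{\,0},0)\big]\Big)dB_s.$$
Here $G$ is the expression $\mathcal G\phi$ with $(\bar b,\bar\sigma)(x)$ replaced by $(b_s,\sigma_s)$, and with each $\mu$-integral over $(v,\bar b(v),\bar\sigma(v))$ replaced by the expectation over a fresh copy of $(X'_s,b'_s,\sigma'_s)$.

**Proposition 5.** *Suppose that $\Phi$ is continuous and $DU\in C^1$. Then $\partial_tU$ exists and is continuous, (3) holds, and almost everywhere on $[t,T]\times\Omega$*
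$$Y_s=U(s,X_s,m_s),\qquad Z_s=V(s,X_s,m_s). \tag{12}$$

*Proof.* Fix $s\ge t$. The field $\Pi(s,\cdot,\cdot)$ is independent of $\mathcal F_s$. For fixed $\omega^0$, the variable $X_s(v)$ has law $m_s$ under $\mu\otimes\mathbb P^1$ and is independent of the later increments of $B^1$. Hence the family $v\mapsto\Pi(s,X_s(v),m_s)$ solves (8) on $[s,T]$ with initial values $X_s(v)$. Uniqueness in Lemma 1 gives the first identity.

Suppose for now that $\mu$ has compact support, so that (9) supplies the moments for Itô's formula. For $t\le s<s'\le T$, freeze the time variable and write
$$dU(s',X_\tau,m_\tau)=G^{s'}_\tau d\tau+V^{s'}_\tau dB_\tau.$$
With $f_\tau=f(\tau,\Pi_\tau,m_\tau)$, the backward equation gives
$$U(s,X_s,m_s)-U(s',X_s,m_s)=\int_s^{s'}(f_\tau+G^{s'}_\tau)\,d\tau+\int_s^{s'}(V^{s'}_\tau-Z_\tau)\,dB_\tau. \tag{13}$$
By (9), $|f_\tau+G_\tau^{s'}|\le N_\tau$ for a process $N$ that does not depend on $s'$ and has $E\int N^2d\tau<\infty$. The left side of (13) is $\mathcal F_s$-measurable, hence orthogonal to the stochastic integral. Therefore
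$$E\int_s^{s'}|V_\tau^{s'}-Z_\tau|^2d\tau\le C(s'-s)\,E\int_s^{s'}N_\tau^2\,d\tau.$$
Sum over a partition and let the mesh tend to zero. Since $V^{s'}_\tau\to V(\tau,X_\tau,m_\tau)$ as $s'\downarrow\tau$, Fatou's lemma gives the second identity in (12).

By (12), $f_\tau+G^{s'}_\tau$ is the value of $\bar f+\mathcal G[U(s',\cdot)]$ at $(\tau,X_\tau,m_\tau)$. This function is jointly continuous and is $O(1+|x|^2+\|\mu\|_2^2)$. Put $s=t$ in (13), take expectations, divide by $s'-t$ and let $s'\downarrow t$. The right time derivative of $U$ is the continuous function $-(\mathcal GU+\bar f)$. Thus
$$U(t,x,\mu)=g(x,\mu)+\int_t^T(\mathcal GU+\bar f)(s,x,\mu)\,ds. \tag{14}$$
Both (12) and (14) extend to all $\mu\in\mathcal P_2$ by continuity. ∎

## 6. Proof of Theorem B

### 6.1 Products and the chain rule

By (11) and Lemma 4, it is enough to show that $a$ and $c$ are smooth. The one obstacle is that derivatives of $Z$ are a priori only square integrable in time, so they cannot be multiplied freely.

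Let $M^r$ consist of the fields in $C^r(\mathbb L)$ whose derivatives of orders $0,\dots,r$ have $|\cdot|_\infty$ bounded in every $L^p$. The fields in (P) belong to $M^0$, and $\mathbf 1_{[t,T]}$ belongs to every $M^r$. Taking copies, applying $\tilde E$ and integrating against $\mu$ preserve $M^r$.

**Lemma 6.**

(a) *$M^r\cdot C^r(\mathbb L)\subset C^r(\mathbb L)$ and $M^r\cdot M^r\subset M^r$.*

(b) *Let $\phi\in C^1$ be deterministic and let $\zeta$ be as in (P). Then $\phi(\zeta,m)$ is differentiable. We have $D_x[\phi(\zeta,m)]=\partial_\zeta\phi\,D_x\zeta$ and*
$$D_\mu[\phi(\zeta,m)](w)=\partial_\zeta\phi\,D_\mu\zeta(w)+\tilde E\big[\partial_\mu\phi(\tilde X(w))D_x\tilde X(w)\big]+\int\tilde E\big[\partial_\mu\phi(\tilde X(v))D_\mu\tilde X(v,w)\big]\mu(dv),$$
*where the derivatives of $\phi$ are evaluated at $(\zeta,m)$.*

(c) *If $\phi\in C^r$, $DX\in M^r$, and $\zeta$ consists of copies of $X$, then $\phi(\zeta,m)\in M^r$.*

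*Proof.* (a) Suppose that $A_n\to A$ and $G_n\to G$ in $\mathbb L$, with $|A_n|_\infty$ bounded in every $L^p$. Then $A_n(G_n-G)\to0$ by Hölder's inequality. Also $(A_n-A)G\to0$, as one sees by approximating $G$ by bounded processes. So $A_nG_n\to AG$ in $\mathbb L$, which proves the case $r=0$.

Difference quotients of an $M^1$ field are averages of its derivatives, so they satisfy the same bounds on $|\cdot|_\infty$. The same observation therefore proves Leibniz' rule, and induction on $r$ finishes the proof.

(b) Move the arguments along a line as in (4). Replace $\zeta_\epsilon$, and the family $X_\epsilon$ that defines $m$, by their tangent lines $\zeta+\epsilon\dot\zeta$ and $X+\epsilon\dot X$. Since $\phi$ is Lipschitz, the error is at most
$$C\big(|\zeta_\epsilon-\zeta-\epsilon\dot\zeta|+\langle X_\epsilon-X-\epsilon\dot X\rangle\big),$$
which is $o(\epsilon)$ in $\mathbb L$. Along the tangent lines the derivative is
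$$\partial_\zeta\phi\,\dot\zeta+\int_0^1\tilde E\big[\partial_\mu\phi(\tilde X^j)\dot{\tilde X}{}^j\big]dj,$$
pointwise and, by dominated convergence, in $\mathbb L$. Insert (4) for $\dot\zeta$ and $\dot X^j$ to obtain the formulas. Their right sides are in $C^0(\mathbb L)$ by (P) and (a).

(c) The case $r=0$ is (P). For $r\ge1$, every factor in the formulas of (b) is in $M^{r-1}$ by induction. Apply (a). ∎

### 6.2 Spatial derivatives

We know that $D\Pi\in C^0(\mathbb H)$. We claim that, for $r\le k-2$,
$$D\Pi\in C^r(\mathbb H)\quad\Longrightarrow\quad D\Pi\in C^{r+1}(\mathbb H). \tag{15}$$
For $r\ge1$ we assume here the hypothesis of Theorem B(c).

Let $\psi$ be a second spatial derivative of $\Phi$, so that $\psi\in C^r$. We first show that $\psi$, evaluated along the solution and multiplied by $\mathbf 1_{[t,T]}$, is in $M^r$.

For $r=0$ this is (P). For $r\ge1$ we have $DU\in C^r$, so Proposition 5 applies. The bounded columns of $\bar\sigma$ are in $C^r$, and hence so are the matching columns of $V$. Only these columns enter $\psi$, so $\bar\psi=\psi(t,x,U,V,\mu,\cdot)\in C^r$. By (12), evaluating $\psi$ along $\Pi$ is the same as evaluating $\bar\psi$ along $X$. Since $DX\in M^r$, Lemma 6(c) applies.

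By Lemma 6(b), $Da$ and $Dc$ are sums and integrals of such $M^r$ factors, each multiplied by a single component of $D\Pi$ or of a copy. Lemma 6(a) gives $a,c\in C^{r+1}(\mathbb L)$. Lemma 4, applied to the two equations in (11), proves (15).

The case $r=0$ and Proposition 5 prove part (a), and induction proves part (c), apart from local uniform continuity.

### 6.3 Time derivatives

Assume that $b,\sigma,f$ are bounded. For $2\le n\le k$, let $\mathcal E_n$ be the class generated by sums, products and $\mu$-integrals from

- the spatial derivatives of $U$ of orders $1,\dots,n$;
- the derivatives of $b,\sigma,f$ of parabolic orders $0,\dots,n$, evaluated at $(t,x,U,V,\mu)$.

Euclidean variables may be renamed. Then $\mathcal E_n\subset C^0$, and $V$, $DV$ and $\mathcal GU+\bar f$ belong to $\mathcal E_2$. By the chain rule, spatial differentiation maps $\mathcal E_n$ into $\mathcal E_{n+1}$ for $n<k$.

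Differentiating (14) gives
$$\partial_tD^jU=-D^j(\mathcal GU+\bar f)\in\mathcal E_{j+2}\qquad(j\le k-2).$$
Hence $\partial_tV\in\mathcal E_3$ if $k\ge3$, and $\partial_t$ maps $\mathcal E_n$ into $\mathcal E_{n+2}$ if $n+2\le k$. So every derivative of $U$ of parabolic order $1,\dots,k$ exists and lies in $\mathcal E_k\subset C^0$. This proves (d), apart from local uniform continuity.

### 6.4 Local uniform continuity

Call a field *weakly continuous* if it is continuous on each $\mathcal D_R$ when measures are given the distance $W_1$. For this distance $\mathcal D_R$ is compact, and $W_1\le W_2$. So weak continuity implies local uniform continuity.

Now require weak continuity in the definition of $C^0$. Convergence of measures entered the arguments above only through Skorokhod's representation, which needs only weak convergence, and through the following two facts.

*The coefficients and their derivatives are weakly continuous.* The coefficients are continuous and $W_1$-Lipschitz, hence weakly continuous. Each derivative is locally uniformly continuous by hypothesis. It is therefore a uniform limit on $\mathcal D_R$ of difference quotients of the preceding derivative. For $\partial_\mu$, use (5) and $W_2(\mu^w_\epsilon,\mu)\le C_R\sqrt\epsilon$. Induction on the order proves the claim.

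*The field $\Pi$ is weakly continuous, and (P) holds for weakly continuous $\phi$.* Since $D_\mu\Pi$ is bounded, (10) holds with $W_1$ in place of $W_2$. Along a sequence converging in $\mathcal D_R$ we thus have $\zeta^n\to\zeta$ in measure and $\sup_sW_1(m^n_s,m_s)\to0$ in probability. By (9), $(\zeta^n_s,m^n_s)$ stays in some $\mathcal D_{R'}$ outside a set of arbitrarily small measure, uniformly in $n$. On that compact set $\phi$ is uniformly continuous. So $\phi(\zeta^n,m^n)\to\phi(\zeta,m)$ boundedly in measure, and hence in $\mathbb L$.

This completes the proof of (a), (c) and (d).

### 6.5 Unbounded coefficients

For (b), give $\mathcal P_\infty$ the topology of convergence in every $W_q$, and use configurations with all moments in (4). Say that a field has *polynomial growth* if each of its norms is at most $C(1+|x|+\|\mu\|_q)^q$ for some $C,q$. Here $x$ collects all its Euclidean variables. Replace "bounded" by "of polynomial growth" in the definitions of $C^r$ and $M^r$. The coefficients $a,c$ are still bounded by $L$. Boundedness of the other fields was used in three places.

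1. *Bounds on solutions of (6).* By Lemma 1, a source of polynomial growth gives a solution of polynomial growth.

2. *Limits under integrals over labels.* Difference quotients are now dominated by polynomials in $|x_i|,|e_i|,|x_j|,|e_j|$, which have all moments. Along a convergent sequence in $\mathcal P_\infty$, the integrands are uniformly integrable.

3. *The function $\phi$ in (P) and Lemma 6(b).* An unbounded $\phi$ occurs only in Lemma 6(c), where $\zeta$ consists of copies of $X$. By (9), both $|\zeta|_\infty$ and
$$\sup_s\|m_s\|_q\le\Big(\int E^1|X(v)|^q_\infty\,\mu(dv)\Big)^{1/q}$$
have polynomial growth in every $L^p$. By (10), $\sup_sW_q(m^n_s,m_s)\to0$ in probability along convergent sequences. This gives (P), with the required bound on $|\cdot|_\infty$. In Lemma 6(b), the Lipschitz constant of $\phi$ on the segments used becomes a random variable, bounded in every $L^p$ uniformly for $|\epsilon|\le1$. Hölder's inequality and uniform integrability give the same limits.

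In these classes $b,\sigma,f\in C^k$ with no further assumption. So §6.2 and §6.3 apply and prove (b). ∎

## 7. Why the correction is necessary

In each example $\Phi_1=\Phi_2$, the noise is a scalar idiosyncratic Brownian motion $B$, and the coefficients not mentioned are zero. All coefficients belong to $\mathcal C^k_b$ for every $k$, and $T>0$ is arbitrarily small.

**Example 1: unbounded $b$ or $f$.** If $b=g=x$, then $U=xe^{T-t}$. If $f=x$, then $U=(T-t)x$. In both cases $\partial_tU$ is unbounded, so $U\notin\mathcal C^2_b$.

**Example 2: unbounded $\sigma$ and time derivatives.** On $\mathbb R^2$, let $\sigma=(x_2,0)^\top$ and $g=\int\cos v_1\,\mu(dv)$. Then
$$U(t,\mu)=\int e^{-v_2^2(T-t)/2}\cos v_1\,\mu(dv).$$
The measures $(1-n^{-2})\delta_0+n^{-2}\delta_{(\theta,n)}$ with $\theta=0$ and $\theta=\pi$ have bounded second moments, and their $W_2$-distance is at most $\pi/n$. On them $\partial_tU(T,\cdot)$ equals $\frac12$ and $-\frac12$. So $\partial_tU$ is not locally uniformly continuous.

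If $\mu\in\mathcal P_2$ is carried by $\{v_1=0\}$ and has infinite fourth moment, then $\partial_t^2U(t,\mu)\to\infty$ as $t\uparrow T$. So (b) fails on $\mathcal P_2$.

**Example 3: unbounded $\sigma$ and spatial derivatives.** On $\mathbb R^3$, let
$$\sigma=(x_2,0,0)^\top,\qquad f=z-\sin z,\qquad g=\sin x_1\sin x_3.$$
Start from $(0,\lambda,x_3)$. By symmetry $Eg(X_T)=0$, so $U=E\int_t^Tf(Z_s)\,ds$. By (12) and §6.5, we may differentiate three times in $x_3$ under the integral.

At $x_3=0$ we have $Z=0$, and $f'(0)=f''(0)=0$, $f'''(0)=1$. The equation for the first derivative has zero driver and terminal value $\sin(\lambda(B_T-B_t))$. Hence
$$\partial_{x_3}Z_s=\lambda e^{-\lambda^2(T-s)/2}\cos(\lambda(B_s-B_t)).$$
For $t=T-\lambda^{-2}$, Brownian scaling gives
$$\partial_{x_3}^3U(t,0,\lambda,0)=E\int_t^T(\partial_{x_3}Z_s)^3ds=\lambda\int_0^1e^{-3(1-s)/2}\,\frac{3e^{-s/2}+e^{-9s/2}}4\,ds.$$
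This tends to infinity with $\lambda$. Third spatial derivatives can therefore be unbounded even without mean field interaction. The cubic term in $DZ$ is not controlled by the $L^2(ds)$ estimates that suffice at orders one and two, which is why §6.2 uses (12).
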